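\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\lp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Electron Density at the Nuclei]
{Higher Order Asymptotics at Coulomb Singularities\\ and the Sharp Regularity of the Electron Density\\ at the Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For equations with Coulomb singularities we pass from a single H\"older estimate to conical asymptotics of higher order by commuting with tangential vector fields, an idea that Roidos and Schrohe used for the resolvents of cone differential operators.

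We apply this to the one-electron density $\rho$ of an arbitrary eigenfunction of an atom or molecule and find its singularity at a nucleus up to a remainder of class $C^{6,\theta}$. It contains the term $\frac{16}{945}Z\Gamma r^6\log r$, where $Z$ is the nuclear charge and $\Gamma$ the pair density of two electrons at the nucleus. The spherical average of $\rho$ therefore always has five derivatives at the nucleus, and it has six if and only if $\Gamma=0$; three were known. This settles a problem of Fournais, Hoffmann-Ostenhof and S{\o}rensen. It also gives a negative answer, already for the ground state of helium, to a question of Fournais and S{\o}rensen on the analytic structure of $\rho$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the regularity of the electron density of atoms and molecules at the nuclei. We determine it with methods from the analysis on conical singularities.

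In atomic units, the Hamiltonian of $N\ge2$ electrons and finitely many nuclei of charges $Z_\nu>0$, fixed at distinct points $R_\nu\in\R^3$, is
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big(-\frac12\Delta_{x_j}-\sum_\nu\frac{Z_\nu}{|x_j-R_\nu|}\Big)
+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
Let $\psi\in H^2(\R^{3N})$ satisfy $H\psi=E\psi$. It may have several spin components, and we assume neither symmetry nor decay. Since $\psi$ is continuous, we can define the one-electron density and the on-top pair density by
\begin{equation}\label{rho}
\rho(x)=\sum_{j}\int_{\R^{3N-3}}|\psi|^2\big|_{x_j=x},\qquad
\Gamma(x)=\sum_{i\ne j}\int_{\R^{3N-6}}|\psi|^2\big|_{x_i=x_j=x}.
\end{equation}
The integrals are over the remaining variables and the second sum is over ordered pairs; for $N=2$, $\Gamma(x)=2|\psi(x,x)|^2$. We single out one nucleus, of charge $Z$, place it at the origin, and write $\widetilde\rho(r)=\int_{S^2}\rho(r\omega)\,d\omega$.

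Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen proved that $\rho$ is smooth \cite{smooth}, and in fact real analytic \cite{analytic}, away from the nuclei. At a nucleus, the existence of $\widetilde\rho\,'(0)$ goes back to Kato's cusp condition \cite{Kato}. The second derivative was obtained in \cite{HHS}, and the third, for exponentially decaying atomic eigenfunctions, in \cite{third}. Without averaging, it is known that $e^{2Z|x|}\rho$ is of class $C^{1,1}$ near $0$ and, for atoms, that $r\mapsto\rho(r\omega)$ is of class $C^{2,\theta}$ for all $\theta<1$, see \cite{noniso}. Fournais and S{\o}rensen \cite[Theorem 1.8]{FS} established the bounds $|\partial^\alpha\rho(x)|\le C_\alpha|x|^{1-|\alpha|}$, $\alpha\neq0$, near the nucleus.

These papers leave two questions open:
\begin{itemize}
\item Do the derivatives $\widetilde\rho^{\,(k)}(0)$ exist for $k>3$? See \cite[Remark 1.3]{third}.
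\item Is $\rho=\rho^{(1)}+|x|\rho^{(2)}$ near the nucleus, with real analytic $\rho^{(1)}$ and $\rho^{(2)}$? See \cite[Remark 1.9(iii)]{FS}.
\end{itemize}
There was reason to expect positive answers. A representation of this kind holds for $\psi$ near two-particle collisions \cite{KS} and for Hartree--Fock densities \cite{HF}. Logarithms do occur in $\psi$ when two electrons meet at a nucleus \cite{Fock,sharp}, but they leave no trace in the low order derivatives of $\rho$. We show that a logarithm enters the density at order six, with a universal coefficient.
\medskip

{\bf Theorem.} {\it There are polynomials $P$ and $Q$ of degrees at most $6$ and $5$ such that, near the nucleus,
\begin{equation}\label{main}
\rho(x)=P(x)+|x|\,Q(x)+\frac{16}{945}\,Z\,\Gamma(0)\,|x|^6\log|x|+\mu(x),
\end{equation}
where $|\partial^\alpha\mu(x)|\le C_{\alpha,\varepsilon}|x|^{7-\varepsilon-|\alpha|}$ for all $\alpha$ and all $\varepsilon>0$.}
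\medskip

Thus $\widetilde\rho^{\,(4)}(0)$ and $\widetilde\rho^{\,(5)}(0)$ always exist, whereas $\widetilde\rho^{\,(6)}(0)$ exists precisely when $\Gamma(0)=0$. The same holds along every ray. We have $\Gamma(0)>0$ for all two-electron ground states, such as those of helium and the hydrogen molecule, and for the fermionic ground states of $N$-electron ions with large $Z$. In these cases the answer to the second question is no. With the kinetic energy $-\Delta$ of \cite{third,FS}, the constant in \eqref{main} becomes $2/945$.

The method is taken from Roidos and Schrohe \cite{RS}. To reach Mellin-Sobolev spaces of higher order, they commute the resolvent of a cone operator with vector fields tangent to the singular set. The commutators belong to the original class, so the estimate of lowest order can be used again. They read off the asymptotics from the inverted conormal symbol of the straight cone Laplacian and treat the remaining terms as a perturbation. We follow this scheme on the normal spaces of the collision planes. The theorems of \cite{RS} do not apply as they stand, since our coefficients are singular on the cross-section, and we prove what we need. We use the resulting expansion theorem twice: first where two collisions meet, and then for the remainder of that expansion. This controls the integration in \eqref{rho}. Configurations with three or more independent collisions contribute only to the error.

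The expansions of $\psi$ that we use are finite, and their form is not new. At a two-particle collision they are a finite order, inhomogeneous version of \cite{KS}. For two electrons at a nucleus they consist of the first four terms of Fock's series \cite{Fock}, see also \cite{Morgan}. The Legendre expansion of its second order term was studied by Abbott and Maslen \cite{AM}. Singular analysis has been applied to Coulomb Hamiltonians in \cite{Flad,AMN}, among others, and the creation of logarithms by integration is familiar from \cite{BS,Mel}.

Section 2 contains the basic estimates and the commutator argument. The expansion theorem is proved in Section 3. In Section 4 we integrate across one collision plane and compute the constant. Section 5 assembles the proof of \eqref{main} and draws the consequences.

\section{Preliminary Results on Equations with Coulomb Singularities}
A \emph{plane} is an affine subspace $Y\subset\R^D$ of codimension three, and $d_Y$ is the distance to it, so that $\Delta d_Y=2/d_Y$. Sums over planes are finite, and equations are understood in the sense of distributions. We fix $\theta$ with $1/2<\theta<1$.

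\subsection{Estimates of lowest order}
\begin{lemma}\label{base}
Let $\Omega'\Subset\Omega\subset\R^D$ be bounded and open. If $v\in L^1(\Omega)$ and $\Delta v=\sum_Yg_Y/d_Y$ with $g_Y\in L^\infty(\Omega)$, then
$$\|v\|_{C^\theta(\Omega')}\le C\Big(\|v\|_{L^1(\Omega)}+\sum_Y\|g_Y\|_\infty\Big),$$
where $C$ does not depend on the planes.
\end{lemma}

\begin{proof}
For every ball $B$ of radius $\tau$,
\begin{equation}\label{morrey}
\int_Bd_Y^{-1}\le C\tau^{D-1}.
\end{equation}
Summing over dyadic shells, we see that the Newton potential of $1_\Omega g_Y/d_Y$ is bounded by $C\|g_Y\|_\infty$ and has the modulus of continuity $C\|g_Y\|_\infty\tau(1+|\log\tau|)$. The difference between $v$ and the sum of these potentials is harmonic.
\end{proof}

The real and imaginary parts of the spin components of $\psi$ solve the same equation, and their contributions to $\rho$ and $\Gamma$ add up. We therefore take $\psi$ to be real and scalar. With suitable constants $c_Y$ attached to the collision planes, the equation reads
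\begin{equation}\label{eq}
\Delta\psi=\Big(\sum_Y\frac{2c_Y}{d_Y}-2E\Big)\psi .
\end{equation}
The next estimate is known, see \cite{HHS}; we include the argument.

\begin{lemma}\label{lip}
We have $|\psi|+|\nabla\psi|\le C\|\psi\|_{L^2(B_2(p))}$ on $B_1(p)$. The constant is uniform for $p\in\R^{3N}$ and for bounded $c_Y$ and $E$.
\end{lemma}

\begin{proof}
Let $G=\sum c_Y(d_Y-d_Y(p))$. Then $G$ and $\nabla G$ are uniformly bounded on $B_2(p)$, and $\phi=e^{-G}\psi$ solves $\Delta\phi+2\nabla G\cdot\nabla\phi+(|\nabla G|^2+2E)\phi=0$. The interior $W^{2,q}$-estimates and Sobolev's embedding, applied finitely many times, bound $\phi$ in $C^1(\overline{B_1(p)})$.
\end{proof}

It suffices to study the first summand $\rho_1$ of $\rho$. We write $x=x_1$, $y=(x_2,\dots,x_N)$ and
$$\rho_1(x)=\int\psi(x,y)^2dy,\qquad m(y)=\|\psi\|_{L^2(B_2(0,y))}.$$
If $\square$ runs over the unit lattice cubes of $\R^{3N-3}$, then
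\begin{equation}\label{msum}
\sum_\square\sup_\square m^2\le C\|\psi\|^2_{L^2}.
\end{equation}
In particular, $\Gamma(0)$ is finite.

\subsection{Tangential commutators}
We shall work with the class of equations
\begin{equation}\label{class}
\Delta v=\sum_Yd_Y^{-1}(A_Yv+f_Y).
\end{equation}
Nonsingular terms are included by writing $A=d_Y^{-1}(d_YA)$, with an auxiliary plane if necessary. By $\partial_z$ we denote derivatives along a linear subspace that is parallel to all the planes $Y$.

\begin{lemma}\label{comm}
Let $v$ solve \eqref{class} in an open set. If $v$ and all $\partial_z^\alpha A_Y$, $\partial_z^\alpha f_Y$ are locally bounded, then all $\partial_z^\alpha v$ are locally of class $C^\theta$. If the assumptions hold uniformly for a family of equations and solutions, so does the conclusion.
\end{lemma}

\begin{proof}
Lemma \ref{base} gives $v\in C^\theta_{loc}$. Let $e$ be a tangential unit vector and put $T_\epsilon v=v(\cdot+\epsilon e)-v$. The operator $T_\epsilon$ commutes with $\Delta$ and with $d_Y^{-1}$, and its commutator with $A_Y$ is $O(\epsilon)$ on bounded functions. Hence the locally bounded family $|\epsilon|^{-\theta}T_\epsilon v$ solves equations \eqref{class} with locally bounded data. By Lemma \ref{base} it is bounded in $C^\theta_{loc}$, so that $T_\epsilon^2v=O(|\epsilon|^{2\theta})$. The difference quotients $q_\epsilon=T_\epsilon v/\epsilon$ thus satisfy $q_{2\epsilon}-q_\epsilon=O(|\epsilon|^{2\theta-1})$, and dyadic summation shows that they are locally bounded (this device is from \cite[Section 5.3]{CC}).

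Consequently $\partial_ev$ is locally bounded. It solves \eqref{class} with $f_Y$ replaced by $(\partial_eA_Y)v+\partial_ef_Y$, and is therefore in $C^\theta_{loc}$. So far we have used only one tangential derivative of the data. In general $\partial_z^\alpha v$ solves \eqref{class} with the data $[\partial_z^\alpha,A_Y]v+\partial_z^\alpha f_Y$, and the assertion follows by induction on $|\alpha|$.
\end{proof}

As a first use we recover a weak form of \cite[Theorem 1.8]{FS}. The cluster derivatives in the proof are those of \cite{smooth,FS}.

\begin{corollary}\label{conormal}
For small $x\ne0$ and all $\alpha$ we have $|\partial^\alpha\rho_1(x)|\le C_\alpha|x|^{-|\alpha|}$.
\end{corollary}

\begin{proof}
Fix $x^0$, let $t=|x^0|$ and $\ell=t/(100N)$. Take a partition of unity $\{\chi_i\}$ on $\R^{3N-3}$, subordinate to balls $B_\ell(y^i)$ of bounded overlap, with $\partial^\alpha\chi_i=O(t^{-|\alpha|})$. In the configuration $(x^0,y^i)$ join two electrons if their distance is less than $t/(2N)$, and let $J$ be the connected component of the first electron. Its members have distance at least $t/(2N)$ from the nuclei and from the other electrons. Hence the three vector fields $X=\sum_{j\in J}\nabla_{x_j}$ are parallel to every collision plane that meets $B_{8\ell}(x^0,y^i)$.

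After rescaling this ball, Lemmas \ref{lip} and \ref{comm} give $|X^\alpha\psi|\le C_\alpha t^{-|\alpha|}m(y^i)$ on $B_{2\ell}(x^0,y^i)$. Now use $\partial_x^\alpha\int\chi_i\psi^2dy=\int X^\alpha(\chi_i\psi^2)\,dy$ and sum over $i$ with the help of \eqref{msum}.
\end{proof}

\section{Higher Order Asymptotics on Cones}

\subsection{Spaces with asymptotics}
We split the variables into $(\xi,z)\in\R^d\times\R^n$, $n\geq0$, and consider two configurations of planes:
\begin{itemize}
\item[(I)] $d=3$, $\xi=x$, with the single plane $\{x=0\}$;
\item[(II)] $d=6$, $\xi=(x,\eta)$, with the planes $\{x=0\}$, $\{\eta=0\}$ and $\{x=\eta\}$.
\end{itemize}
Let $\cQ_k$ be the space of functions $p(x)+|x|\tilde p(x)$ on $\R^3$, where $p$ and $\tilde p$ are homogeneous polynomials of degrees $k$ and $k-1$. Equivalently, $\cQ_k$ is spanned by the products of $|x|^k$ with the spherical harmonics of degree at most $k$.

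In case (I) we set $\cL_k=\cQ_k$. In case (II) we set $\cL_0=\R$ and, for $k\ge1$,
$$\cL_k=\Big\{|\xi|^k\sum_{j=0}^kc_j(\xi/|\xi|)\log^j|\xi|\ :\ c_j\in C(S^5)\Big\},$$
normed by $\sum\|c_j\|_\infty$. In both cases $\cL_j\cL_k\subseteq\cL_{j+k}$ and $d_Y\in\cL_1$. The space $\cL_k$ contains the homogeneous polynomials of degree $k$, and by Liouville's theorem each of its harmonic elements is such a polynomial.

\begin{definition}
For integers $M\ge0$ and $\tau>0$ let $\cX^M_\tau$ be the Banach algebra
$$\cX_\tau^M=\cL_0\oplus\dots\oplus\cL_M\oplus|\xi|^{M+\theta}C_b(B_\tau\setminus\{0\})$$
of functions on $B_\tau\subset\R^d$. For open $U\subseteq\R^n$ let $\cA^M(B_\tau\times U)$ be the Fr\'echet algebra $\bigcap_{\tau'<\tau}C^\infty(U,\cX^M_{\tau'})$.
\end{definition}

By Taylor's formula, membership in $\cA^M$ means that all $z$-derivatives are locally bounded with values in $\cX^M_{\tau'}$. Smooth functions belong to $\cA^M$. We write $v_k$ for the component of $v$ in $\cL_k$.

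\subsection{The straight cone Laplacian}
We view $\R^d$ as the cone over $S^{d-1}$. The conormal symbol of the Laplacian is $\sigma(\zeta)=\zeta^2+(d-2)\zeta+\Delta_{S^{d-1}}$; that is, $\Delta(|\xi|^\zeta c)=|\xi|^{\zeta-2}\sigma(\zeta)c$. As in \cite[Section 4.1]{RS}, up to the sign of $\zeta$, its inverse on $L^2(S^{d-1})$ is
\begin{equation}\label{inverse}
\sigma(\zeta)^{-1}=\sum_{l=0}^\infty\frac{\pi_l}{(\zeta-l)(\zeta+l+d-2)},
\end{equation}
where $\pi_l$ projects onto the spherical harmonics of degree $l$.

\begin{lemma}\label{green}
For every plane $Y$ and $M\ge1$ there is a bounded linear operator $G_Y:\cX^{M-1}_\tau\to\cX^M_\tau$ with $\Delta G_Yg=g/d_Y$. It maps $\cL_{k-1}$ to $\cL_k$ and the weighted summand to the weighted summand.
\end{lemma}

\begin{proof}
For $g=|\xi|^{k-1}\sum_jc_j\log^j|\xi|\in\cL_{k-1}$ the functions $c_j/d_Y$ lie in $L^2(S^{d-1})$. We set
\begin{equation}\label{res}
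G_Yg=\Res_{\zeta=k}\ |\xi|^\zeta\sigma(\zeta)^{-1}\sum_j\frac{j!}{(\zeta-k)^{j+1}}\,\frac{c_j}{d_Y}.
\end{equation}
This solves the equation for $\xi\ne0$, and it raises the power of the logarithm by at most one. Lemma \ref{base}, applied on an annulus, shows that the coefficients are continuous and bounded by $C\|g\|$. The origin is then a removable singularity. In case (I) only the terms $l\le k-1$ of \eqref{inverse} occur. They have no pole at $\zeta=k$, so $G_Yg\in\cQ_k$.

If $|g|\le|\xi|^{M-1+\theta}$, we proceed as in \cite{Bers}. Let $K(\xi,\xi')$ be the Newton kernel minus its Taylor polynomial of degree $M$ at $\xi=0$, which is harmonic in $\xi$, and put
$$G_Yg(\xi)=\int_{B_\tau}K(\xi,\xi')\,\frac{g(\xi')}{d_Y(\xi')}\,d\xi'.$$
By \eqref{morrey}, the dyadic shell $|\xi'|\sim t$ contributes $O(|\xi|^Mt^\theta)$ if $t\lesssim|\xi|$ and $O(|\xi|^{M+1}t^{\theta-1})$ if $t\gtrsim|\xi|$. The sum over all shells is $O(|\xi|^{M+\theta})$.
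\end{proof}

\subsection{Expansion of solutions}
\begin{theorem}\label{expansion}
In case {\rm(I)} or {\rm(II)}, let $v$ be a locally bounded solution of \eqref{class} on $\Omega=B_\tau\times U$ with $A_Y,f_Y\in\cA^{M-1}(\Omega)$, $M\ge1$. Then $v\in\cA^M(\Omega)$, and the $v_k$ satisfy the equations obtained from \eqref{class} by collecting the terms of equal degree in $\xi$. A locally bounded family of solutions whose data are bounded in $\cA^{M-1}(\Omega)$ is bounded in $\cA^M(\Omega)$.
\end{theorem}

\begin{proof}
Lemma \ref{comm} gives $v\in\cA^0(\Omega)$. Suppose that $v\in\cA^{j-1}(\Omega)$ with $j\le M$. Then also $\Delta_zv\in\cA^{j-1}(\Omega)$, so that $\Delta_\xi v=\sum g_Y/d_Y$ with $g_Y\in\cA^{j-1}(\Omega)$. For $\tau'<\tau$ the function $v-\sum G_Yg_Y$ on $B_{\tau'}\times U$ is harmonic in $\xi$ and has locally bounded $z$-derivatives of all orders. It is therefore smooth, and $v\in\cA^j(\Omega)$. Moreover $\Delta_\xi v_k=\sum(g_Y)_{k-1}/d_Y$. Every step is uniform for bounded families.
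\end{proof}

\section{Integration across a Collision Plane}
Throughout this section $\xi=(x,\eta)\in\R^3\times\R^3$ and
$$r=|x|,\qquad s=|\eta|,\qquad h=|x-\eta|.$$

\subsection{Logarithmic parts}
A function $\Phi$ is \emph{log-homogeneous} of degree $k$ if
\begin{equation}\label{loghom}
\Phi(\sigma\xi)=\sigma^k\sum_{j=0}^J\Phi_{[j]}(\xi)\log^j\sigma,\qquad\sigma>0.
\end{equation}
Each $\Phi_{[j]}$ is a linear combination of $J+1$ dilates of $\Phi$, whose ratios can be taken arbitrarily close to $1$. Let
$$K=\{r<1/4\}\times\{1/2<s<2\}.$$
The spaces $\cA^M(K)$ refer to case (I), with $\eta$ as the tangential variable.

We call a log-homogeneous $\Phi$ of integer degree \emph{tame} if $sh\Phi$ is locally bounded on $\R^6\setminus\{0\}$ and $\Phi\in\cA^M(K)$ for all $M$. The $\Phi_{[j]}$ are then tame as well. We call $\Phi$ \emph{admissible} if $r\Phi$ is tame. The homogeneous linear combinations of functions $r^is^jh^kp(x,\eta)$, with integers $i,j,k\ge-1$ and polynomials $p$, are admissible; we call them \emph{elementary}.

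Finally, a function on $\R^3$ or $\R^3\times\R^3$ has \emph{type} $l$ if its images under simultaneous rotations span a finite-dimensional representation of $SO(3)$ containing only angular momenta $\le l$. Types add under multiplication, and polynomials of degree $l$ have type $l$.

\begin{lemma}\label{push}
Let $\Phi$ be tame of degree $k$ and $M\ge \max(k+3,0)$. Let $\chi(\eta)$ be bounded, radial, equal to $1$ near $0$ and to $0$ for $s\geq1$. Then, as $x\to0$,
\begin{equation}\label{IPhi}
I_\Phi(x):=\int\Phi(x,\eta)\chi(\eta)\,d\eta=q(x)+L(x)+O(r^{M+\theta}),
\end{equation}
where $q\in\bigoplus_{n\le M,\,n\ne k+3}\cQ_n$ and $L$ is log-homogeneous of degree $k+3$. If $\Phi$ has type $l$, so has $L$. For $\chi=1_{\{s<1\}}$ the formula holds for $r\le1/8$, and the constant in the remainder is bounded by a seminorm of $\Phi$ in $\cA^M(K)$ that depends only on $k$, $M$ and $J$.
\end{lemma}

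\begin{proof}
We apply \eqref{loghom} with $\sigma=s$ and obtain, for $s\ge8r$,
$$\Phi=\sum_{n=0}^M\Phi^{(n)}+O\big(r^{M+\theta}s^{k-M-\theta}(1+|\log s|)^J\big),\quad
\Phi^{(n)}=s^{k-n}\sum_jq_{nj}(x,\eta/s)\log^js,$$
with $q_{nj}(\cdot,e)\in\cQ_n$. Put $\tilde\Phi=1_{\{s>8r\}}\sum_n\Phi^{(n)}$. The integral of $\Phi-\tilde\Phi$ over all $\eta\in\R^3$ converges and is log-homogeneous of degree $k+3$. It differs from $\int(\Phi-\tilde\Phi)\chi\,d\eta$ by $O(r^{M+\theta})$. To evaluate $\int\tilde\Phi\chi\,d\eta$, note that $\int_{8r}^\infty s^{k+2-n}\log^js\,\chi\,ds$ is a constant plus $r^{k+3-n}$ times a polynomial in $\log r$. This proves \eqref{IPhi}. The function $L$ is determined by $I_\Phi$, so the linear map $\Phi\mapsto L$ commutes with rotations.
\end{proof}

The class of $L$ modulo homogeneous functions depends neither on $M$ nor on $\chi$, since an integral over a compact set of $\eta\ne0$ has an expansion without logarithms. We denote it by $\lp\Phi$, and for admissible $\Phi$ we set $\lp\Phi=r^{-1}\lp{r\Phi}$. If $\Phi$ is tame and homogeneous, the proof shows that
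\begin{equation}\label{residue}
\lp\Phi=-\log r\int_{S^2}\Phi^{(k+3)}(x,e)\,de .
\end{equation}

\begin{lemma}\label{rules}
{\rm(i)} Let $\Phi$, the vector field $\Xi=(\Xi^x,\Xi^\eta)$ and $g$ be admissible of degrees $k$, $k-1$ and $k-2$. If $\Delta\Phi=\dv\Xi+g$, then $\Delta\lp\Phi=\dv\lp{\Xi^x}+\lp g$ modulo homogeneous distributions on $\R^3\setminus\{0\}$.

{\rm(ii)} Let $L$ be log-homogeneous of degree $n$ on $\R^3\setminus\{0\}$ and of type $l<n$. If $\Delta L$ is homogeneous, then $L\in\cQ_n$.

{\rm(iii)} If $\Phi$ is elementary, then $\lp\Phi=0$.
\end{lemma}

\begin{proof}
Ad (i). For smooth $\chi$ we have
$$\Delta I_\Phi-\dv I_{\Xi^x}-I_g=-\int(\Phi\,\Delta\chi+\Xi^\eta\cdot\nabla\chi)\,d\eta,$$
and the right hand side has an expansion without logarithms. Test with $\phi(x/t)$, $\phi\in C_c^\infty(\R^3\setminus\{0\})$, move the derivatives to $\phi$, and compare the terms containing $\log t$ as $t\to0$.

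Ad (ii). If $L$ contained a logarithm, the coefficient of its highest power would be a spherical harmonic of degree $n$ and type $l<n$, hence zero. So $L$ is homogeneous and of type $l$.

Ad (iii). We may assume $\Phi=s^jh^kp$ with $p$ homogeneous, and take $\chi$ smooth. If $k$ is even, $I_\Phi$ is a polynomial. If $j$ is even, the substitution $\eta\mapsto\eta+x$ shows that $I_\Phi$ is smooth. Let $j$ and $k$ be odd. The Taylor coefficients of $\Phi$ at $x=0$ are combinations of functions $s^j\eta^\beta\partial_\eta^\alpha s^k$. Those entering \eqref{residue} have degree $-3$, so that $|\alpha|+|\beta|$ is odd. They are odd functions of $\eta$ and have integral zero over $S^2$.
\end{proof}

\subsection{The second order coefficient}
The constant in \eqref{main} comes from one function, the non-elementary part of the second order term in Fock's series.

\begin{lemma}\label{w}
There is a tame function $w\in\cL_2$ of type $0$ with $\Delta w=\nabla h\cdot\nabla(r+s)$. It satisfies
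$$\lp w=0\qquad\text{and}\qquad\lp{w\nabla_xh}=\frac8{945}\,\nabla(r^6\log r).$$
\end{lemma}

\begin{proof}
{\em Step} 1. The function
$$\nabla h\cdot\nabla(r+s)=(\partial_r+\partial_s)h=\frac{x\cdot(x-\eta)}{rh}+\frac{\eta\cdot(\eta-x)}{sh}$$
is bounded and elementary. Since $\frac1{rh}=\frac1{r+h}(\frac1r+\frac1h)$, and likewise for $s$, Lemma \ref{green} provides a solution $w\in\cL_2$. It is of class $C^1$, and it is tame by Theorem \ref{expansion}. According to \eqref{res}, it is a homogeneous function plus $\log|\xi|$ times a harmonic quadratic polynomial. By averaging we make $w$ invariant under rotations and under $x\leftrightarrow\eta$. The polynomial is then $\gamma\,x\cdot\eta$ for some $\gamma\in\R$. Lemma \ref{rules} gives $\lp w=0$.

{\em Step} 2. Let $t=r/s$, and let $P_l$ be the Legendre polynomials, evaluated at $x\cdot\eta/(rs)$. For $t<1$ we have the classical expansion
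$$h=s\sum_{l\geq0}h_l(t)P_l,\qquad h_l(t)=\frac{t^{l+2}}{2l+3}-\frac{t^l}{2l-1}.$$
Write $w=\gamma\,x\cdot\eta\log s+w^0$, where $w^0=s^2\sum_lf_l(t)P_l$ is homogeneous. Put $\gamma_1=\gamma$ and $\gamma_l=0$ for $l\ne1$. As $\Delta(x\cdot\eta\log s)=3tP_1$, the equation for $w$ and the symmetry relation $\partial_rw=\partial_sw$ at $r=s$ become
\begin{equation}\label{ode}
D_lf_l=g_l-3\gamma_lt\quad(0<t<1),\qquad f_l'(1)-f_l(1)=\gamma_l/2 .
\end{equation}
Here $g_l=h_l+(1-t)h_l'$ and
\begin{align}
D_lf&=(1+t^2)f''+(2/t-4t)f'+\big(6-l(l+1)(1+t^{-2})\big)f,\nonumber\\
D_lt^n&=(n-l)(n+l+1)\,t^{n-2}+(n-l-3)(n+l-2)\,t^n.\label{mono}
\end{align}
The first four right hand sides are
\begin{align*}
g_0&=1+\tfrac23t-\tfrac13t^2,&g_2&=-\tfrac23t+\tfrac13t^2+\tfrac47t^3-\tfrac37t^4,\\
g_1&=-1+\tfrac35t^2-\tfrac25t^3,&g_3&=-\tfrac35t^2+\tfrac25t^3+\tfrac59t^4-\tfrac49t^5.
\end{align*}
The exponents of $D_l$ at $t=0$ are $l$ and $-l-1$, and $f_l$ is bounded. Hence $f_l=\sum_{n\ge l}f_{l,n}t^n$ near $0$. We shall also use Lagrange's identity: if $D_l\phi=0$, then
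\begin{equation}\label{lagrange}
\frac{t^2}{(1+t^2)^4}\,\phi\,D_lf=\Big(\frac{t^2}{(1+t^2)^3}(\phi f'-\phi'f)\Big)'.
\end{equation}

{\em Step} 3. We determine $\gamma$ and six Taylor coefficients.

For $l=0$, formula \eqref{mono} gives $f_{0,4}=-\frac1{60}$.

For $l=1$ it gives $10f_{1,3}=-3\gamma$ and $28f_{1,5}-2f_{1,3}=-\frac25$, so that
$$f_{1,3}=-\tfrac3{10}\gamma,\qquad f_{1,5}=-\tfrac1{70}-\tfrac3{140}\gamma.$$
For $n=3,4,5,6$ the integral $\int_0^1t^n(1+t^2)^{-4}dt$ equals $\frac1{24}$, $\frac\pi{64}-\frac1{48}$, $\frac1{48}$ and $\frac{5\pi}{64}-\frac{11}{48}$, respectively. Integrating \eqref{lagrange} with $\phi=t$, we get $\frac{2-\pi}{32}-3\gamma(\frac\pi{64}-\frac1{48})=\frac\gamma{16}$, that is,
\begin{equation}\label{gamma}
\gamma=\frac{2(2-\pi)}{3\pi}.
\end{equation}
This agrees with the known coefficient of the first logarithm in $\psi$, cf.\ \cite{Fock,sharp}.

For $l=2$ we take $\phi=(1+t^2)^4/t^3$, which satisfies $D_2\phi=0$ and $\phi'(1)=\phi(1)$. Now \eqref{lagrange} yields $-5f_{2,2}=\int_0^1g_2\,dt/t=-\frac5{12}$, and \eqref{mono} yields $14f_{2,4}-6f_{2,2}=\frac13$. Thus
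$$f_{2,2}=\tfrac1{12},\qquad f_{2,4}=\tfrac5{84}.$$

For $l=3$, direct differentiation shows that
\begin{align*}
p&=\tfrac7{90}t^3-\tfrac3{40}t^4+\tfrac2{27}t^5-\tfrac7{1080}t^6,\\
\phi&=t^{-4}(1+t^2)^4(1-t^2)\arctan t-\big(t^{-3}+\tfrac83t^{-1}+\tfrac65t+\tfrac83t^3+t^5\big)
\end{align*}
satisfy $D_3p=g_3$ and $D_3\phi=0$. Moreover $\phi=-\frac{512}{105}t^3+O(t^5)$, $\phi'(1)-\phi(1)=-8\pi$ and $p'(1)-p(1)=\frac7{36}$. By \eqref{ode}, $f_3=p+\frac7{288\pi}\phi$, and
$$f_{3,3}=\tfrac7{90}-\tfrac{16}{135\pi}.$$

{\em Step} 4. By rotation invariance, $\lp{w\nabla_xh}=\lp{w\,\partial_rh}\,x/r$. For $t<1$ the mean of $w^0\partial_rh$ over the directions of $\eta$ is $s^2\sum_lf_lh_l'/(2l+1)$. We may compute its expansion at $t=0$ termwise, since each coefficient in the expansions of $w^0$ and $\partial_rh$ involves only finitely many $P_l$. As $f_lh_l'=O(t^{2l-1})$, the coefficient of $t^5$ is
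\begin{align*}
\Lambda&=\tfrac23f_{0,4}+\tfrac13\big(\tfrac35f_{1,3}-f_{1,5}\big)+\tfrac15\big(\tfrac47f_{2,2}-\tfrac23f_{2,4}\big)-\tfrac3{35}f_{3,3}\\
&=-\tfrac2{175}-\tfrac{37}{700}\gamma+\tfrac{16}{1575\pi}.
\end{align*}
By \eqref{residue}, $\lp{w^0\partial_rh}=-4\pi\Lambda\,r^5\log r$.

The mean of $x\cdot\eta\,\partial_rh$ is $\frac{r^3}{5s}-\frac{rs}3$ for $s>r$ and $-\frac{2s^4}{15r^2}$ for $s<r$. Integrating it against $4\pi s^2\log s\,ds$ over $(0,1)$, we find
$$\lp{x\cdot\eta\log s\;\partial_rh}=-4\pi\big(\tfrac1{60}+\tfrac2{105}\big)r^5\log r=-\tfrac{4\pi}{28}\,r^5\log r.$$
Finally $2+3\gamma=4/\pi$ by \eqref{gamma}, so that
$$\Lambda+\frac\gamma{28}=-\frac{2+3\gamma}{175}+\frac{16}{1575\pi}=-\frac4{315\pi}.$$
Hence $\lp{w\,\partial_rh}=\frac{16}{315}r^5\log r$, which is the assertion.
\end{proof}

\subsection{The local model}
Let $\cQ=\cQ_0\oplus\dots\oplus\cQ_6$. For functions of $x$ we introduce the seminorms
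$$[f]_t=\inf_{q\in\cQ}\ \sup_{|x|\le t}|f(x)-q(x)|.$$
Fix real numbers $a,a',b$ such that $a=a'$ or $b=0$, and put
$$W=\frac{2a}r+\frac{2a'}s+\frac{4b}h,\qquad\kappa=-\frac{64}{945}\,ab^2.$$

\begin{proposition}\label{model}
Let $\Omega=B_3\times B_1\subset\R^6\times\R^n$ and $0<\delta\le1$. Suppose that $u=c+\delta v$, with $c=u(0)$, solves
$$\Delta u=\delta(W+A)u\quad\text{in }\Omega,$$
where $c$, $v$ and $A$ lie in fixed bounded subsets of $\R$, $C_b(\Omega)$ and $C^\infty(\Omega)$. Then, with a uniform constant,
$$\Big[\int_{s<1}u(x,\eta,0)^2d\eta-\kappa\,\delta^3c^2\,r^6\log r\Big]_t\le C\delta\,t^{6+\theta}|\log t|,\qquad0<t\le1/8.$$
\end{proposition}

\begin{proof}
All bounds in the proof are uniform in $\delta$, $c$, $v$ and $A$.

{\em Step} 1. We have $\Delta v=(W+A)(c+\delta v)$. By Theorem \ref{expansion} in case (II), $v=v_0+\dots+v_3+v'$ is bounded in $\cA^3(\Omega)$. Put $u_0=c+\delta v_0$ and $u_k=\delta v_k$ for $k=1,2,3$. If $A_0,A_1$ are the first two Taylor terms of $A$ in $\xi$, then
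\begin{equation}\label{rec}
\begin{aligned}
\Delta_\xi v_1&=Wu_0,\\
\Delta_\xi v_2&=Wu_1+A_0u_0-\Delta_zv_0,\\
\Delta_\xi v_3&=Wu_2+A_0u_1+A_1u_0-\Delta_zv_1 .
\end{aligned}
\end{equation}
We differentiate these equations in $z$ and then freeze $z$. Since $rW\in\cA^M(K)$, Theorem \ref{expansion} in case (I) and induction on $k$ show that all $\partial_z^\alpha v_k(\cdot,z)$ are tame and bounded in every $\cA^M(K)$, locally uniformly in $z$.

{\em Step} 2. We treat the remainder. By \eqref{rec},
\begin{align*}
\Delta v'&=\delta(W+A)v'+Wu_3+g,\\
g&=(A-A_0-A_1)u_0+(A-A_0)u_1+A(u_2+u_3)-\Delta_z(v_2+v_3).
\end{align*}
For $0<\sigma\le1$ write $f^\sigma(\xi,z)=f(\sigma\xi,\sigma z)$, and regard $(\eta,z)$ as tangential variables on $K\times B_1$. Step 1 and \eqref{loghom} show that $\sigma^{-2-\theta}u_3^\sigma$ and $\sigma^{-1-\theta}g^\sigma$ are bounded in $\cA^5(K\times B_1)$. The functions $\hat v=\sigma^{-3-\theta}(v')^\sigma$ form a locally bounded family and solve
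$$\Delta\hat v=\delta(\sigma W+\sigma^2A^\sigma)\hat v+\sigma^{-2-\theta}Wu_3^\sigma+\sigma^{-1-\theta}g^\sigma .$$
By Theorem \ref{expansion} they are bounded in $\cA^6(K\times B_1)$.

From now on let $z=0$, so that $u_0=c$. Write
$$u^2=c^2+\Psi_1+\Psi_2+\Psi_3+\Psi',\qquad\Psi_k=\sum_{i+j=k}u_iu_j .$$
Every term of $\Psi'$ contains either $\delta v'$ or a product $u_iu_j$ with $i+j\geq4$. Therefore $|\Psi'|\le C\delta|\xi|^{3+\theta}$ for $|\xi|\le2$, and $(\Psi')^\sigma=O(\delta\sigma^{3+\theta})$ in $\cA^6(K)$. We use the first bound for $s\le8t$ and the second, with $\sigma=s$, for $8t\le s\le1$. This gives $[\Psi'(\cdot,\eta)]_t\le C\delta\,t^{6+\theta}(t+s)^{-3}$, and hence
\begin{equation}\label{rem}
\Big[\int_{s<1}\Psi'\,d\eta\Big]_t\le C\delta\,t^{6+\theta}|\log t|.
\end{equation}

{\em Step} 3. We identify $u_1$ and $u_2$. The function $F=\delta(ar+a's+bh)$ satisfies $\Delta F=\delta W$. By \eqref{rec}, $u_1=cF+\ell$ with a linear function $\ell$; a formula of the same kind holds for every $z$. Consequently
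\begin{equation}\label{rec2}
\Delta u_2=\delta Wu_1+\text{const},\qquad\Delta u_3=\delta Wu_2+c'F+\ell',
\end{equation}
where $c'$ is a constant and $\ell'$ is linear. Our assumption on $a,a',b$ implies
$$\Delta\big(\tfrac12F^2-2\delta^2ab\,w\big)=\delta WF+\text{const}.$$
Also $\ell/d_Y=\Delta\big(d_Y(\ell^\perp/4+\ell^\parallel/2)\big)$, where $\ell^\perp$ and $\ell^\parallel$ are the parts of $\ell$ normal and parallel to $Y$. It follows that
\begin{equation}\label{u2}
u_2=-2\delta^2abc\,w+p,
\end{equation}
where $p$ is a homogeneous quadratic polynomial in $x,\eta,r,s,h$.

Thus $u_1$ has type $1$, while $u_2$ and $\Delta u_3$ have type $2$. If we subtract from $u_3$ its projection onto the angular momenta $\le2$, a harmonic element of $\cL_3$ remains, that is, a cubic polynomial. So $u_3$ has type $3$, and $\Psi_k$ has type $k$ for $k=1,2,3$.

{\em Step} 4. By \eqref{u2}, Lemma \ref{rules}(iii) and Lemma \ref{w}, we have $\lp{\Psi_1}=\lp{\Psi_2}=0$. The $u_k$ are locally bounded and in $H^2_{loc}$, so we may apply the product rule to $\Psi_3=2cu_3+2u_1u_2$. From \eqref{rec2} and $\Delta u_1=c\,\delta W$ we obtain
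$$\Delta\Psi_3=4\dv(u_2\nabla u_1)+2u_1\Delta u_2+2c(c'F+\ell').$$
The last two terms are elementary, and so is $p\nabla_xu_1$. Furthermore $\nabla_xu_1-c\,\delta b\nabla_xh$ is a homogeneous function of $x$ alone, and $\lp w=0$. Lemmas \ref{rules} and \ref{w} therefore give
$$\Delta\lp{\Psi_3}=-8\,\delta^3ab^2c^2\dv\lp{w\nabla_xh}=\kappa\,\delta^3c^2\,\Delta(r^6\log r).$$

Let $L_k$ be the function which Lemma \ref{push}, with $M=6$ and $\chi=1_{\{s<1\}}$, associates with $\Psi_k$. By Lemma \ref{rules}(ii), the functions $L_1$, $L_2$ and $L_3-\kappa\delta^3c^2r^6\log r$ lie in $\cQ$. Since $\Psi_k=O(\delta)$ in $\cA^6(K)$, the remainders in \eqref{IPhi} are $O(\delta r^{6+\theta})$. Together with \eqref{rem} this proves the proposition.
\end{proof}

\section{Sharp Regularity of the Density at a Nucleus}

\subsection{A decomposition of the configuration space}
Let $\cP$ be the set of the planes $\{x_j=R_\nu\}$ and $\{x_i=x_j\}$, $i,j\ge2$, $i\neq j$, in the space $\R^{3N-3}$ of the variable $y$. Two different members of $\cP$ are either parallel or meet transversally in codimension six. For $Y\in\cP$ we write $y=z+\eta$ with $z\in Y$ and $\eta$ in the normal space, which we identify isometrically with $\R^3$. For $Y=\{x_j=0\}$ we take $\eta=x_j$. If $N=2$, then $Y$ is a point and carries the counting measure.

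Fix $0<\epsilon_0\le1/20$ such that all other nuclei have distance at least $20\epsilon_0$ from the origin. We put
$$\lambda(y)=\epsilon_0\min\{1,d_Y(y):Y\in\cP\},\qquad
\delta_Y(z)=\epsilon_0\min\{1,d_{Y'}(z):Y'\in\cP,\ Y'\ne Y\},$$
and define the tubes $T_Y=\{z+\eta:|\eta|<\delta_Y(z)\}$. They are disjoint, because $Y$ is the unique nearest plane for the points of $T_Y$. Let $T_0$ be the complement of their union.

\begin{lemma}\label{int}
The integrals $\int_{T_0}m^2\lambda^{-5-\theta}dy$ and $\int_Ym^2\delta_Y^{-2-\theta}dz$ are finite.
\end{lemma}

\begin{proof}
Let $y\in T_0$ with $\lambda(y)<\tau<\epsilon_0^2$, and write $y=z+\eta$ with respect to a nearest plane $Y$. Then $\delta_Y(z)\le|\eta|<\tau/\epsilon_0<\epsilon_0$, so that $d_{Y'}(z)\le\tau/\epsilon_0^2$ for some $Y'\ne Y$. Thus $y$ lies within $C\tau$ of two different planes, and $T_0\cap\{\lambda<\tau\}$ has measure $O(\tau^6)$ in every unit cube. By transversality, $\{z\in Y:\delta_Y(z)<\tau\}$ has measure $O(\tau^3)$ in every unit cube. Since $\theta<1$, the assertion follows from \eqref{msum}.
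\end{proof}

\subsection{The expansion of the density}
\begin{theorem}\label{density}
There is a $q\in\cQ$ such that $\mu=\rho-q-\frac{16}{945}Z\,\Gamma(0)\,r^6\log r$ satisfies
$$|\partial^\alpha\mu(x)|\le C_{\alpha,\varepsilon}\,r^{7-\varepsilon-|\alpha|}$$
for small $r=|x|>0$, all $\alpha$ and all $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $0<t\le1/2$.

{\em Step} 1. Let $\lambda=\lambda(y)>0$. We claim that
\begin{equation}\label{out}
[\psi(\cdot,y)^2]_t\le C\,m(y)^2\,t^{6+\theta}\lambda^{-5-\theta}.
\end{equation}
By Lemma \ref{lip}, the left hand side is at most $Cm(y)^2t$. This suffices if $t\ge\lambda$ or $m(y)=0$. Otherwise consider
$$u(x,z)=\psi(\lambda x,y+\lambda z)/m(y),\qquad|x|<3,\ |z|<1,$$
and write $u=c+\lambda v$ with $c=u(0)$. By Lemma \ref{lip}, $c$ and $v$ are uniformly bounded. All collision planes other than $\{x=0\}$ have distance at least $10\lambda$ from $(0,y)$; for the planes $\{x=x_j\}$ this holds because $\{x_j=0\}\in\cP$. Hence $\Delta v=(-2Z/r+A)(c+\lambda v)$ with $A$ in a bounded subset of $C^\infty$. Theorem \ref{expansion} in case (I) shows that $u^2-c^2=O(\lambda)$ in $\cA^6$. The left hand side of \eqref{out} is thus at most $Cm(y)^2\lambda(t/\lambda)^{6+\theta}$, as claimed.

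{\em Step} 2. Let $Y\in\cP$, $z_0\in Y$ and $\delta=\delta_Y(z_0)>0$. Put $\kappa_Y=\frac{16}{945}Z$ if $Y$ is one of the planes $\{x_j=0\}$, and $\kappa_Y=0$ otherwise. We claim that
\begin{equation}\label{in}
\Big[\int_{|\eta|<\delta}\psi(x,z_0+\eta)^2d\eta-\kappa_Y\psi(0,z_0)^2r^6\log r\Big]_t
\le C\,m(z_0)^2\,\frac{t^{6+\theta}|\log t|}{\delta^{2+\theta}}.
\end{equation}
Since $r^6\in\cQ$, we have $[r^6\log r]_t\le Ct^6$. By Lemma \ref{lip} the left hand side is therefore at most $Cm(z_0)^2(t\delta^3+t^6)$. This suffices if $t\ge\delta/8$ or $m(z_0)=0$.

Otherwise let $u(x,\eta,z)=\psi(\delta x,z_0+\delta\eta+\delta z)/m(z_0)$, with $z$ parallel to $Y$. By Lemma \ref{lip} and the choice of $\delta$, this function satisfies the hypotheses of Proposition \ref{model}. If $Y=\{x_j=0\}$, then $a=a'=-Z$ and $b=1/2$. For the other planes, no term $1/|x-x_j|$ is singular in the domain of $u$, and $b=0$. In either case $\kappa=\kappa_Y$. The integral in \eqref{in} equals
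$$m(z_0)^2\delta^3\int_{s<1}u(x/\delta,\eta,0)^2d\eta .$$
Under this scaling the logarithmic term of Proposition \ref{model} turns into $\kappa_Y\psi(0,z_0)^2r^6\log(r/\delta)$, and the error into $Cm(z_0)^2\delta^4(t/\delta)^{6+\theta}\log(\delta/t)$. This proves \eqref{in}.

{\em Step} 3. We integrate \eqref{out} over $T_0$ and \eqref{in} over each $Y$, using Minkowski's inequality for the seminorm $[\,\cdot\,]_t$ and Lemma \ref{int}. The result is
$$\Big[\rho_1-\frac{16}{945}Z\Big(\sum_{j\ge2}\int\psi^2\big|_{x_1=x_j=0}\Big)r^6\log r\Big]_t\le Ct^{6+\theta}|\log t|.$$
We add the corresponding estimates for the other electrons. As $\theta$ can be taken arbitrarily close to $1$, the function $f=\rho-\frac{16}{945}Z\Gamma(0)r^6\log r$ satisfies $[f]_t\le C_\beta t^\beta$ for every $\beta\in(6,7)$.

Now we use Campanato's argument. Let $q^i\in\cQ$ attain the infimum in $[f]_{2^{-i}}$. By scaling and the equivalence of norms on $\cQ$, the component of $q^{i+1}-q^i$ in $\cQ_k$ is $O(2^{-i(\beta-k)})$. Hence $q^i$ converges to some $q\in\cQ$, and $q-q^i=O(2^{-i\beta})$ on $\{r\le2^{-i}\}$. We conclude that $\mu=f-q=O(r^\beta)$.

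{\em Step} 4. On the annulus $\{1\le|x|\le2\}$ the functions $\mu(t\,\cdot)$ are $O(t^\beta)$ as $t\to0$. By Corollary \ref{conormal} they are bounded in $C^M$ for every $M$. The interpolation inequality for $C^k$-norms gives $\|\mu(t\,\cdot)\|_{C^k}\le Ct^{\beta(1-k/M)}$. Taking $\beta$ close to $7$ and $M$ large, we obtain the stated bounds.
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{sharpcor}
For small $r_0>0$, the functions $\widetilde\rho$ and $r\mapsto\rho(r\omega)$, $\omega\in S^2$, belong to $C^{5,\theta}([0,r_0])$ for every $\theta<1$. If $\Gamma(0)=0$, they belong to $C^{6,\theta}([0,r_0])$. If $\Gamma(0)>0$, none of them has a sixth derivative at $r=0$, and $\rho$ cannot be written as $\rho^{(1)}+|x|\rho^{(2)}$ with $\rho^{(1)},\rho^{(2)}$ of class $C^6$ near $0$.
\end{corollary}

\begin{proof}
By Theorem \ref{density}, $\mu$ is of class $C^{6,\theta}$ near $0$, and $q(r\omega)$ is a polynomial in $r$. The fifth derivative of $r^6\log r$ is $720\,r\log r$ plus a multiple of $r$. It is H\"older continuous, but not differentiable at $0$. A representation $\rho=\rho^{(1)}+|x|\rho^{(2)}$ would make $r\mapsto\rho(r\omega)$ a $C^6$-function.
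\end{proof}

It remains to show that the second alternative occurs for physical states.

\begin{proposition}\label{examples}
We have $\Gamma(0)>0$ in the following cases:
\begin{itemize}
\item[(i)] $E$ is the bottom of the spectrum of $H$ on $L^2(\R^{3N})$. For $N=2$ this is the physical singlet ground state.
\item[(ii)] $H$ has one nucleus, $Z\ge Z_0(N)$, and $\psi$ is any ground state of $H$ on the fermionic space $\bigwedge^NL^2(\R^3;\mathbb C^2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Ad (i). The lowest eigenvalue is simple and has a nonnegative eigenfunction, see \cite[Section XIII.12]{ReSi}. Harnack's inequality for the function $\phi$ in the proof of Lemma \ref{lip} shows that this eigenfunction is positive everywhere.

Ad (ii). After a dilation, $Z^{-2}H$ becomes $H_0+Z^{-1}\sum_{i<j}|x_i-x_j|^{-1}$, where $H_0$ is the sum of $N$ hydrogen Hamiltonians. On the fermionic space, the lowest eigenvalue of $H_0$ is isolated and of finite multiplicity. Its eigenfunctions have the form $\psi_\infty=\phi_\uparrow\wedge\phi_\downarrow\wedge\Phi$. Here $\phi_\uparrow,\phi_\downarrow$ are the two spin states of the hydrogen ground state $\phi$, and $\Phi\ne0$ is a combination of Slater determinants of excited orbitals.

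Suppose that normalized ground states with $\Gamma(0)=0$ exist for a sequence $Z\to\infty$. They vanish on $\{x_1=x_2=0\}$. The perturbation is relatively bounded, so a subsequence converges in $L^2$ to some $\psi_\infty$, and by Lemma \ref{lip} it converges locally uniformly. Hence $\psi_\infty$ vanishes on $\{x_1=x_2=0\}$. However, the restriction of $\psi_\infty$ to this set, with the first two spins equal to $\uparrow$ and $\downarrow$, has as its scalar product with $\Phi$ a nonzero multiple of $\phi(0)^2\|\Phi\|^2$. This is a contradiction.
\end{proof}

\end{document}
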